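\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}\newcommand{\BQ}{\mathbb Q}\newcommand{\BT}{\mathbb T}
\newcommand{\CA}{\mathcal A}\newcommand{\CF}{\mathcal F}\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}\newcommand{\CK}{\mathcal K}\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}\newcommand{\CO}{\mathcal O}\newcommand{\CQ}{\mathcal Q}
\newcommand{\CU}{\mathcal U}\newcommand{\CZ}{\mathcal Z}\newcommand{\fU}{\mathfrak U}
\newcommand{\ch}{\mathrm{ch}}\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Ext}{\mathrm{Ext}}\newcommand{\ext}{\mathrm{ext}}
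\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\sm}{\mathsf m}

\begin{document}

\title{STABLE CHOW GROUPS OF MODULI SPACES OF SHEAVES ON SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the direct limit, under a Hecke operator, of the rational Chow groups and algebraic $K$--theory groups of the moduli spaces of stable sheaves on an arbitrary smooth projective surface. The limit is independent of the rank, the determinant and the polarization, and has an explicit description in terms of symmetric powers of the surface. This is an analogue, modulo rational equivalence, of Taubes' theorem on the stable topology of instanton moduli spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $S$ be a smooth connected projective surface over $\BC$, with an ample divisor $H$. Given $r\geq 1$ and a line bundle $L$, let $\CM_n$ be the moduli space of $H$--stable sheaves of rank $r$, determinant $L$ and $c_2=n$. Following Negu\c t \cite{N}, we impose:
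$$\textbf{Assumption A: }\ \gcd(r,L\cdot H)=1.$$
Then stability is equivalent to slope semistability, the scheme $\CM_n$ is projective, and there is a universal sheaf $\CU$ on $\CM_n\times S$. We assume nothing about $S$, so $\CM_n$ may be singular, disconnected, or of excess dimension. For $r=1$ it is the Hilbert scheme $\Hilb^n$ of $n$ points.

Our objects of study are the Chow groups $A_*(\CM_n)$ and the Grothendieck groups of coherent sheaves $K_{\CM_n}$, \textbf{always with rational coefficients}. We have $\det\CU=\lambda\boxtimes L$ for a line bundle $\lambda$ on $\CM_n$, and in all characteristic classes we replace $\CU$ by the formal twist $\CU\otimes\lambda^{-1/r}$. The \textbf{tautological integrals} of $a\in A_*(\CM_n)$ are the cycles:
\begin{equation}\label{eqn:integrals}
\mathrm{pr}_{S^j*}\Big(\ch_{i_1}(\CU_1)\cdots\ch_{i_j}(\CU_j)\cap(a\times S^j)\Big)\in A_*(S^j)
\end{equation}
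for $j,i_1,\dots,i_j\geq0$, where $\CU_s$ is the universal sheaf on the $s$--th copy of $S$.

On K3 and del Pezzo surfaces, the diagonal of $\CM_n$ is a Chern class of an Ext complex (\cite{ES,Mar}), so a cycle is determined by its tautological integrals. This fact underlies the results on Chow groups in \cite{Bu,MZ}. The argument needs control of $\Ext^2$, which is lost on a general surface. For the same reason, it is not clear how much of $K_{\CM_n}$ is seen by the explicit formulas of \cite{N}, which are stated for tautological classes. We will show that, on every surface, tautological classes see everything once a single Hecke operator is inverted.

Fix a point $o\in S$ and consider the Hecke correspondence:
$$\CM_n\xleftarrow{\ p\ }\big\{\CF'\subset\CF,\ \CF/\CF'\cong\BC_o\big\}\xrightarrow{\ p'\ }\CM_{n+1}.$$
It carries the line bundle $\CL$ with fibers $\CF/\CF'$, which we also twist by $\lambda^{-1/r}$. Let $\ell=c_1(\CL)$. The map $p$ has virtual pull-backs of relative dimension $r-1$, and we set:
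\begin{align}
e&:A_k(\CM_n)\to A_k(\CM_{n+1}),&e(a)&=p'_*\big(\ell^{r-1}\cap p^!a\big),\label{eqn:e}\\
e^K&:K_{\CM_n}\to K_{\CM_{n+1}},&e^K(a)&=p'_*\big((1-\CL^{-1})^{r-1}\cdot p^*a\big).\label{eqn:ek}
\end{align}
Up to the twist, $e^K$ is a linear combination of coefficients of the series $e(z)$ of \cite{N}, restricted to $o$. We write $S^{(m)}$ for the symmetric power, and $A_*(S^{(\infty)}\times X)$ for the direct limit of the groups $A_*(S^{(m)}\times X)$ under addition of $o$.

\begin{theorem}\label{thm:main}
Let $S,H,r,L$ be arbitrary, subject to Assumption A.

\emph{(a)} For every $k$, there are isomorphisms:
\begin{equation}\label{eqn:main}
\varinjlim_e A_k(\CM_n)\cong\varinjlim_e A_k(\Hilb^n)\cong\bigoplus_{m_1,m_2,\dots}A_{k-\sum im_i}\Big(S^{(\infty)}\times\prod_{i\geq1}S^{(m_i)}\Big)
\end{equation}
where the $m_i\geq0$ are almost all zero. The limit of the groups $K_{\CM_n}$ under $e^K$ is isomorphic to the direct sum of the groups \eqref{eqn:main} over all $k$.

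\emph{(b)} For every $n$ there is an $N$ with the following property. A class $a\in A_*(\CM_n)$ satisfies $e^N(a)=0$ if and only if all its tautological integrals vanish.
\end{theorem}

For zero-cycles, part (b) takes the following form.

\begin{corollary}\label{cor:zero}
For every $n$, the following holds for $N\gg0$. Let $\CF,\CG\in\CM_n$, and let $\CF'\subset\CF$, $\CG'\subset\CG$ be any subsheaves whose quotients have length $N$ and are supported at $o$. Then:
$$[\CF']=[\CG']\ \text{ in }A_0(\CM_{n+N})\quad\Longleftrightarrow\quad c_2(\CF)=c_2(\CG)\ \text{ in }A_0(S).$$
\end{corollary}

On a K3 surface this holds with $N=0$. That case was conjectured by Shen, Yin and Zhao \cite{SYZ}, following O'Grady, and proved by Marian and Zhao \cite{MZ}.

As an example of \eqref{eqn:main}, suppose that $A_0(S)=\BQ$, which according to the preprint \cite{OAI} is the case whenever $p_g=q=0$. Then the motive of $S$ is a sum of Tate motives, and the dimensions of the groups \eqref{eqn:main} have the generating series $(1-t)^{-b_2-1}\prod_{i\geq2}(1-t^i)^{-b_2-2}$.

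The model for Theorem \ref{thm:main} is the theorem of Taubes \cite{T}, which computes the direct limit of the homotopy and homology groups of instanton moduli spaces under the addition of point-like instantons. In algebraic geometry, the irreducibility of $\CM_n$ for large $n$ is due to Gieseker--Li \cite{GL} and O'Grady \cite{OG}. Li \cite{Li} computed the first two Betti numbers in rank 2, and Coskun and Woolf \cite{CW} conjectured that all Betti numbers converge to those of rank 1. These statements concern topology, whereas ours concerns rational equivalence. Note that Theorem \ref{thm:main} describes the limit and the kernel of the map to the limit. We do not prove that the limit is attained at a finite $n$. The second isomorphism in \eqref{eqn:main} follows from the theorem of de Cataldo and Migliorini \cite{dCM}, and our contribution is the first one.

The proof compares $\CM_n$ with a Hilbert scheme. In Section \ref{sec:geometry} we deform any family of sheaves, along $\BA^1$, to a sum of line bundles and a twisted ideal sheaf. This deformation passes through unstable and obstructed sheaves, so it gives no rational equivalence in $\CM_n$. However, after many Hecke modifications almost all of it lies in a smooth stack, whose unstable locus has large codimension. In Section \ref{sec:chow} we use the smoothness to prove part (b). In Section \ref{sec:universal} we use the codimension estimate to prove part (a). The Appendix contains the intersection theory we need.

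Several ingredients are familiar. The use of elementary modifications to remove obstructions goes back to Artamkin \cite{Ar} and \cite{GL}. Spaces of generic sections were used to compute cohomology and motives of moduli of bundles on curves in \cite{BGL,HP}. Our formula \eqref{eqn:E} is a dual Chow version of the formulas of \cite{N} for Hecke operators on tautological classes.

\subsection{}\label{sub:notation}
A \textbf{family} of type $(r,L,n)$ on a quasi-projective scheme $T$ is a $T$--flat coherent sheaf $\CF$ on $T\times S$, with torsion-free fibers of rank $r$ and $c_2=n$, such that $\det\CF\cong\lambda\boxtimes L$ for some $\lambda$. We require neither stability nor Assumption A. Chern characters are normalized by $\lambda^{-1/r}$ as above.

A \textbf{strict} family is one equipped with an isomorphism $\det\CF\cong\CO_T\boxtimes L$. If $T$ is projective, resolution of singularities and \cite{BG} give a surjection $B\to T$, with $B$ smooth, projective and possibly disconnected, on which $\lambda$ has an $r$--th root. The pull-back of $\CF$ is then strict after a twist, and $A_*(B)\to A_*(T)$ is surjective.

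The \textbf{reduced character} $\gamma(\CF)=\gamma_2+\gamma_3+\cdots$ of a family is given by:
$$\gamma_2=\ch_2(\CF)-\Big(\frac{L\cdot L}2-n\Big)[o],\qquad\gamma_i=\ch_i(\CF)\ \text{ for }i\geq3.$$
Thus $\gamma_2$ has degree zero on each fiber $S$. The same definition applies to $K$--theory classes. We will use the theorem of Voevodsky and Voisin \cite{Voe,Voi} that every $z\in A_0(S)$ of degree zero satisfies:
\begin{equation}\label{eqn:smash}
z^{\times\nu}=0\in A_0(S^\nu)\qquad\text{for }\nu\gg0.
\end{equation}

\section{Geometry of families of sheaves}\label{sec:geometry}

\subsection{}\label{sub:hecke}
A family $\CF$ on $T$ has a locally free resolution $0\to\mathcal W\to\mathcal V\to\CF\to0$, as in \cite[Proposition 2.2]{N}. For $x\in S$, the scheme of one-dimensional quotients:
$$p:P=\BP_T(\CF|_{T\times x})\to T$$
is the zero locus of $\mathcal W|_{T\times x}\to\CO(1)$ in $\BP_T(\mathcal V|_{T\times x})$. Flat pull-back followed by the localized top Chern class gives $p^!:A_k(T)\to A_{k+r-1}(P)$. This is a virtual pull-back in the sense of \cite{Man}. It depends only on the derived restriction of $\CF$ to $T\times x$, and it commutes with proper push-forwards and Gysin maps.

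Let $\CL=\CO(1)$, with normalized first Chern class $\ell$. The kernel $\CF'$ of $p^*\CF\to\CL\boxtimes\CO_x$ is a family of type $(r,L,n+1)$ on $P$, strict if $\CF$ is. Its fibers have the same Harder--Narasimhan slopes as those of $\CF$, and:
\begin{equation}\label{eqn:shift}
\gamma(\CF')=p^*\gamma(\CF)+[o]-\exp(\ell)[x].
\end{equation}
Put $t_i=\gamma_i(\CF)|_{T\times x}$. The normalized $\ch_1(\CF)$ vanishes on $T\times x$, so the projective bundle formula gives:
\begin{equation}\label{eqn:segre}
p_*\big(\ell^{r-1+q}\cap p^!a\big)=s_q(t)\cap a,\qquad\sum_{q\geq0}s_q(t)=\exp\Big(\sum_{i\geq2}(i-1)!\,t_i\Big)
\end{equation}
where $s_q$ is homogeneous of degree $q$ for $\deg t_i=i$.

To treat Chow groups and $K$--theory together, fix a power series $u(\ell,t_2,t_3,\dots)$ with constant term 1. For the universal family, define:
$$e_x:A_*(\CM_n)\to A_*(\CM_{n+1}),\qquad e_x(a)=p'_*\big(\ell^{r-1}u(\ell,t)\cap p^!a\big)$$
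and write $e=e_o$. The choice $u=1$ gives \eqref{eqn:e}. Under the Riemann--Roch isomorphism $K_{\CM_n}\cong A_*(\CM_n)$ (\cite[\S18.3]{F}), the operator \eqref{eqn:ek} corresponds to:
\begin{equation}\label{eqn:u}
u=\Big(\frac{1-\exp(-\ell)}{\ell}\Big)^{r-1}\mathrm{td}\big(\CL\otimes\CU^\vee|_{\CM_n\times o}\big)
\end{equation}
where the dual and the restriction are derived.

\begin{proposition}\label{prop:commute}
The operators $e_x$ commute with each other. Given $x_1,\dots,x_N\in S$, there is an $N'$ such that $e^{N'}$ annihilates the kernel of $e_{x_1}\cdots e_{x_N}$.
\end{proposition}

\begin{proof}
A modification at $x$ does not change a sheaf near $y\neq x$. So both $e_xe_y$ and $e_ye_x$ are given by the same class on $\BP(\CU|_x)\times_{\CM_n}\BP(\CU|_y)$.

Letting the point vary, the correspondence $\BP_{\CM_n\times S}(\CU)$ defines maps:
$$A_*(\CM_n\times S\times X)\to A_*(\CM_{n+1}\times X),\qquad a\times x\times b\mapsto e_x(a)\times b$$
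for all $X$. Therefore $(e_x-e)^\nu(a)$ is the image of $a\times(x-o)^{\times\nu}$, and $e_x-e$ is nilpotent by \eqref{eqn:smash}. Expanding $e^\nu=(e_x-(e_x-e))^\nu$, we see that $e_x$ divides a power of $e$.
\end{proof}

\subsection{}
We now deform an arbitrary family to a split one. Let $\CI$ denote the ideal sheaf of the universal subscheme $\CZ\subset\Hilb^d\times S$.

\begin{proposition}\label{prop:split}
Let $\CF$ be a strict family of type $(r,L,n)$, with $r\geq2$, on a smooth projective scheme $B$. For every $m\gg0$ there exist:
\begin{itemize}
\item a vector bundle $V\to B$ and an open subset $V^\circ\subset V$ whose complement has codimension $>\dim B$;
\item a morphism $g:V^\circ\to\Hilb^d$, where $d$ depends only on $r,L,n,m$;
\item a strict family on $V^\circ\times\BA^1$, which restricts to the pull-back of $\CF$ over $1\in\BA^1$ and to $g^*\CG_m$ over $0\in\BA^1$, where:
$$\CG_m=\CO(-mH)^{\oplus(r-1)}\oplus\CI\big(L+(r-1)mH\big).$$
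\end{itemize}
In particular, $\ch(\CF)=g^*\ch(\CG_m)$ on $V^\circ\times S$.
\end{proposition}

\begin{proof}
Put $\nu=\dim B+1$ and $\CA=\CO(-mH)^{\oplus(r-1)}$. For $m\gg0$, each $\CF_b(mH)$ has no higher cohomology, and its global sections surject onto the sum of its fibers at any $\nu$ distinct points. Let $V$ be the bundle with fibers $V_b=\Hom(\CA,\CF_b)$, and let $\CQ$ be the cokernel of the universal map on $V\times S$. Let $V^\circ$ be the open set of those $s$ for which $\CQ_s$ has a fiber of dimension $\geq2$ at only finitely many points.

Consider tuples $(s,x_1,\dots,x_\nu)$, where $s\in V_b$ and the $x_i$ are distinct points at which $\CF_b$ is locally free and $s$ has rank $<r-1$. Each point imposes a condition of codimension 2 on $s$, and these conditions are independent. So the tuples form a scheme of dimension $\dim V_b$. Every $s\notin V^\circ$ occurs in a family of tuples of dimension $\geq\nu$. Hence $V\setminus V^\circ$ has codimension $\geq\nu$.

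For $s\in V^\circ$, the map $s$ is injective and $\CQ_s$ is invertible outside a finite set. Since $\Ext^1(\BC_x,\CA)=0$, any subsheaf $\BC_x\subset\CQ_s$ would lift to $\CF_b$. So $\CQ_s$ is torsion-free. Over $V^\circ$ we thus have an exact sequence of flat sheaves:
$$0\to\CA\to\CF\to\CQ\to0.$$
As $V^\circ\times S$ is smooth, $\CQ^{\vee\vee}$ is the line bundle $\det\CQ=L((r-1)mH)$. The map $\CQ\to\CQ^{\vee\vee}$ is injective on each fiber, so its cokernel is flat and defines $g$. Pushing out the sequence along multiplication by $t\in\BA^1$ on $\CA$ gives the required family.
\end{proof}

\subsection{}\label{sub:bad}
Given a family $\CF$ on $T$ and distinct points $x_1,\dots,x_N\in S$, we now write:
$$p:P_T=\BP_T(\CF|_{T\times x_1})\times_T\dots\times_T\BP_T(\CF|_{T\times x_N})\to T$$
for the iterated Hecke correspondence. It carries a family $\CF'$ of type $(r,L,n+N)$ and classes $\ell_1,\dots,\ell_N$. Let $\Theta_T\subset P_T$ be the closed subset where the traceless group $\Ext^2(\CF',\CF')_0$ is non-zero.

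\begin{proposition}\label{prop:bad}
Assume $r\geq2$. If $N\gg0$ and $x_1,\dots,x_N$ are general, then:
\begin{equation}\label{eqn:bad}
\dim\Theta_T<N(r-1).
\end{equation}
\end{proposition}

\begin{proof}
Over a finite stratification of $T$, the double duals $\CF_t^{\vee\vee}$ form flat families. So the pairs $\sigma=(t,\phi)$, where $\phi:\CF_t^{\vee\vee}\to\CF_t^{\vee\vee}\otimes\CK_S$ is traceless and non-zero, are parametrized by a scheme of some finite dimension $D$. Let $Z_\sigma\subsetneq S$ be the closed set where $\CF_t$ is not locally free or $\phi$ vanishes. The tuples $(\sigma,y_1,\dots,y_{D+1})$ with all $y_i\in Z_\sigma$ form a scheme of dimension $\leq2D+1$, which cannot dominate $S^{D+1}$. Hence, if the $x_i$ are general, every $Z_\sigma$ contains at most $D$ of them.

A point of $P_T$ consists of $t\in T$ and quotients $q_i$ of the fibers $\CF_t|_{x_i}$. If it lies in $\Theta_T$, Serre duality gives a non-zero traceless map $\CF'\to\CF'\otimes\CK_S$. Its double dual is a pair $\sigma=(t,\phi)$. For $x_i\notin Z_\sigma$, the matrix $\phi(x_i)$ is traceless and non-zero, hence not scalar, and it preserves the hyperplane $\ker q_i$. This confines $q_i$ to a closed set of dimension $\leq r-2$. If $R$ bounds the dimensions of all the spaces $\BP(\CF_t|_x)$, we obtain:
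$$\dim\Theta_T\leq D+N(r-2)+DR.$$
The constants $D$ and $R$ do not depend on $N$.
\end{proof}

\subsection{}
Fix $c>0$. Let $\fU_n$ be the stack of strict families of type $(r,L,n)$ whose fibers satisfy $\Ext^2(\CF,\CF)_0=0$ and have all Harder--Narasimhan slopes in $[-c,c]$. These conditions are open and define a bounded set of sheaves (\cite[Theorem 3.3.7]{HL}). So the Quot construction presents $\fU_n$ as the quotient of a quasi-projective scheme by a general linear group. By \cite[\S4.5]{HL}, it is smooth of dimension $\chi(\CO_S)-\chi(\CF,\CF)$. Its open substack $\fU_n^s$ of stable sheaves maps to $\CM_n$, and we let:
\begin{equation}\label{eqn:Phi}
\Phi\in A_{\dim\fU_n}(\fU_n\times\CM_n)
\end{equation}
be the class of the closure of the graph. The following dimension count is of the kind used in \cite{DL,OG}.

\begin{proposition}\label{prop:unstable}
For fixed $c$, the codimension of $\fU_n\setminus\fU_n^s$ in $\fU_n$ tends to $\infty$ with $n$.
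\end{proposition}

\begin{proof}
We write $C$ for constants that are independent of $n$. By Assumption A, a sheaf $\CF$ that is not stable has slope Harder--Narasimhan factors $G_1,\dots,G_s$ with $s\geq2$, where $G_1\subset\CF$. Let $\Ext_-^\bullet$ denote the filtration preserving self-extensions of $\CF$. They are computed by a spectral sequence from the groups $\Ext^\bullet(G_j,G_i)$ with $i\leq j$ (\cite[\S2.A]{HL}). The stack of filtered sheaves therefore has dimension at $\CF$ at most:
$$\ext^1_--\ext^0_-\leq\sum_{i\leq j}\big(-\chi(G_j,G_i)+\ext^2(G_j,G_i)\big).$$
The last term is the number of sections of $\mathcal Hom(G_i,G_j\otimes\CK_S)$. This sheaf is slope semistable of bounded rank and slope, so that number is $\leq C$ by the Le Potier--Simpson estimate (\cite[Theorems 3.1.4 and 3.3.1]{HL}). Comparing with $\dim\fU_n$, we see that the Harder--Narasimhan stratum of $\CF$ has codimension at least $-\sum_{i<j}\chi(G_i,G_j)-C$.

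For a sheaf $G$ of positive rank, put $\xi(G)=c_1(G)/\mathrm{rk}\,G$ and $\Delta(G)=\xi(G)^2/2-\ch_2(G)/\mathrm{rk}\,G$, both taken numerically. Write $r_i=\mathrm{rk}\,G_i$, $\Delta_i=\Delta(G_i)$ and $\xi_{ij}=\xi(G_j)-\xi(G_i)$. Riemann--Roch and additivity of $\ch$ give:
\begin{gather*}
-\chi(G_i,G_j)=r_ir_j\Big(\Delta_i+\Delta_j-\frac{\xi_{ij}\cdot(\xi_{ij}-\CK_S)}2-\chi(\CO_S)\Big),\\
\Delta(\CF)=\sum_i\frac{r_i}r\Delta_i-\sum_{i<j}\frac{r_ir_j}{2r^2}\xi_{ij}^2.
\end{gather*}
Bogomolov's inequality says that $\Delta_i\geq0$. Let $-y_{ij}$ be the square of the projection of $\xi_{ij}$ to $H^\perp$. Since $\xi_{ij}\cdot H$ is bounded, the Hodge index theorem gives $y_{ij}\geq0$, $\ 0\leq\xi_{ij}^2+y_{ij}\leq C$ and $|\xi_{ij}\cdot\CK_S|\leq C(1+\sqrt{y_{ij}})$. Hence:
$$-\chi(G_i,G_j)\geq\Delta_i+\Delta_j+\frac{y_{ij}}4-C,\qquad\Delta(\CF)\leq\sum_i\Delta_i+\sum_{i<j}y_{ij}.$$
So the codimension is at least $\Delta(\CF)/4-C$, and $\Delta(\CF)=n/r+\text{const}$.
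\end{proof}

\section{Chow groups of the moduli space of sheaves}\label{sec:chow}

\subsection{}
We first describe how Hecke operators change tautological integrals. Consider collections $v=(v_{i_1\dots i_j})$ of cycles $v_{i_1\dots i_j}\in A_*(S^j)$, for $j\geq0$ and $i_s\geq2$, which are invariant under simultaneous permutations of the indices and of the factors of $S^j$. For a zero-cycle $z$ and a point $x$, define operators on such collections by:
$$(\sm_i(z)v)_{i_1\dots i_j}=\sum_{s\,:\,i_s=i}v_{i_1\dots\widehat{i_s}\dots i_j}\times z,\qquad(\partial_i(x)v)_{i_1\dots i_j}=v_{i_1\dots i_j\,i}\big|_{S^j\times x}$$
where $z$ is placed in the $s$--th factor. \textbf{All of these operators commute}, because a zero-cycle restricts to 0 on a point. If $\deg z=0$, then $\sm_i(z)$ is nilpotent by \eqref{eqn:smash}. Let $\BT$ be the space of collections that are annihilated by all monomials of large enough degree in the $\partial_i(x)$, where $\deg\partial_i(x)=i$.

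\begin{definition}
Let $T$ be projective and $a\in A_*(T)$. Let $\gamma=\gamma_2+\gamma_3+\cdots$, where $\gamma_i$ is a polynomial of degree $i$ in Chern classes on $T\times S$. Define $\tau(a;\gamma)$ by:
$$\tau(a;\gamma)_{i_1\dots i_j}=\mathrm{pr}_{S^j*}\big(\gamma_{i_1}^{(1)}\cdots\gamma_{i_j}^{(j)}\cap(a\times S^j)\big)$$
where the superscript indicates the copy of $S$. We write $\tau(a;\CF)=\tau(a;\gamma(\CF))$ for a family $\CF$, and $\tau(a)=\tau(a;\CU)$ for $a\in A_*(\CM_n)$.
\end{definition}

Since $\ch(\CU)-\gamma(\CU)$ is pulled back from $S$, we have $\tau(a)=0$ if and only if all the integrals \eqref{eqn:integrals} vanish. The definitions give:
\begin{equation}\label{eqn:rules}
\tau(a;\gamma+z)=\exp(\sm_2(z))\,\tau(a;\gamma),\qquad\tau(\gamma_i|_{T\times x}\cap a;\gamma)=\partial_i(x)\,\tau(a;\gamma).
\end{equation}
The second formula shows that $\tau(a;\gamma)\in\BT$. Now define an operator on $\BT$ by:
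\begin{equation}\label{eqn:E}
E_x=\exp(\sm_2(o-x))\left[u(\ell,\partial(x))\exp\Big(-\sum_{i\geq3}\frac{\ell^{i-2}\,\sm_i(x)}{(i-2)!}\Big)\right]_{\ell^q\mapsto s_q(\partial(x))}
\end{equation}
where we expand the bracket in powers of $\ell$ before making the substitution. Formulas \eqref{eqn:shift}, \eqref{eqn:segre} and \eqref{eqn:rules} imply that:
\begin{equation}\label{eqn:intertwine}
\tau\big(\ell^{r-1}u(\ell,t)\cap p^!a;\CF'\big)=E_x\,\tau(a;\CF)
\end{equation}
for a family $\CF$ of any type on a projective scheme. In particular $\tau\circ e_x=E_x\circ\tau$.

The operators $E_x$ commute. They are also locally unipotent, because $\sm_2(o-x)$ is nilpotent, and the bracket in \eqref{eqn:E} is 1 plus terms of positive degree in the $\partial_i(x)$. We write $E=E_o$. Thus $E$ is invertible, and for every $v\in\BT$ the function $n\mapsto E^nv$ on $\mathbb Z$ is a polynomial.

\subsection{}
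In rank 1, no Hecke operator is needed in Theorem \ref{thm:main}(b). This follows from a formula for the diagonal that can be found in \cite{GT}. We include the argument.

\begin{proposition}\label{prop:hilb}
If $a\in A_*(\Hilb^d)$ and $\tau(a;\CI)=0$, then $a=0$.
\end{proposition}

\begin{proof}
Let $X\to\Hilb^d\times\Hilb^d$ be an affine bundle whose total space is affine. Let $\pi:X\times S\to X$ be the projection, and put $\mathcal E=R\pi_*R\mathcal Hom(\CI_1,\CI_2)$. The inclusion $\CI_1\subset\CO$ gives maps:
$$H^2(\CO_S)\otimes\CO_X=R^2\pi_*\CI_2\to\mathcal Ext^2_\pi(\CI_1,\CI_2),\qquad H^1(\CO_S)\otimes\CO_X\to\mathcal Ext^1_\pi(\CI_1,\CO).$$
At each point of $X$, the corresponding maps of Ext groups are surjective and injective, respectively. The second map lifts to $\mathcal Ext^1_\pi(\CI_1,\CI_2)$, because $X$ is affine and its image in $\mathcal Ext^1_\pi(\CI_1,\CO_{\CZ_2})$ factors through $R^1\pi_*\CO_{\CZ_2}=0$. We obtain a morphism:
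$$\big(H^1(\CO_S)[-1]\oplus H^2(\CO_S)[-2]\big)\otimes\CO_X\to\mathcal E.$$
Its cone has fiberwise cohomology in degrees 0 and 1 only, with $H^0=\Hom(I_1,I_2)$. So the cone is a map of vector bundles $C^0\to C^1$ with $\mathrm{rk}\,C^1-\mathrm{rk}\,C^0=2d-1$, which fails to be injective exactly where $I_1=I_2$. This locus is irreducible of the expected codimension $2d$. By the Thom--Porteous formula (\cite[Theorem 14.4]{F}), $c_{2d}(-\mathcal E)$ is a positive multiple of its class. By homotopy invariance, the same relation holds for the diagonal of $\Hilb^d\times\Hilb^d$.

By Grothendieck--Riemann--Roch, $\ch(\mathcal E)=\pi_*(\ch(\CI_1)^\vee\ch(\CI_2)\mathrm{td}_S)$. So the diagonal is a sum of push-forwards, from various $\Hilb^d\times S^j\times\Hilb^d$, of a product of Chern characters of $\CI_1$ with a class from $S^j\times\Hilb^d$. Letting the diagonal act on $a$, we express $a$ as a linear function of its tautological integrals.
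\end{proof}

\begin{proposition}\label{prop:injective}
For every $n$, some power of $e$ annihilates the kernel of $\tau$ on $A_*(\CM_n)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:hilb}, we may assume $r\geq2$. Choose $\beta:B\to\CM_n$ as in Subsection \ref{sub:notation}, with its strict family $\CF$, and apply Proposition \ref{prop:split}. This gives five smooth schemes with strict families, and maps compatible with the families:
\begin{equation}\label{eqn:zigzag}
B\longleftarrow V^\circ\times\{1\}\longrightarrow V^\circ\times\BA^1\longleftarrow V^\circ\times\{0\}\xrightarrow{\ g\ }\Hilb^d.
\end{equation}
Choose $c$ bounding the absolute values of the Harder--Narasimhan slopes in all five families. Choose $x_1,\dots,x_N$ so that \eqref{eqn:bad} holds for all five, and put $Y=\CM_{n+N}$.

\emph{Step 1: a correspondence from each $T$ in \eqref{eqn:zigzag} to $Y$.} Let $\eta$ be the product, over $1\leq i\leq N$, of the classes $\ell_i^{r-1}u(\ell_i,t)$ on $P_T$, where $t$ is taken at $x_i$. On $P_T^\circ=P_T\setminus\Theta_T$, the family $\CF'$ defines a map to $\fU_{n+N}$. With the product of Subsection \ref{sub:product}, the class \eqref{eqn:Phi} gives:
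$$\Phi\cdot\big(p^![T]\big)\big|_{P_T^\circ}\in A_*(P_T^\circ\times Y).$$
Extend this arbitrarily to a class $\zeta_T\in A_*(P_T\times Y)$, and set:
$$\Psi_T=(p\times\mathrm{Id})_*(\eta\cap\zeta_T)\in A_*(T\times Y).$$
We claim that $\Psi_T$ does not depend on the extension. Two extensions differ by a class from $\Theta_T\times Y$. Write each $\ell_i$ as a difference of very ample classes on $P_T$. By \eqref{eqn:bad}, the intersection of $N(r-1)$ general divisors in these classes misses $\Theta_T$. So $\eta$ annihilates $A_*(\Theta_T\times Y)$, which proves the claim.

\emph{Step 2: functoriality.} Let $h:T'\to T$ be one of the maps in \eqref{eqn:zigzag}. Then $P_{T'}$ and $\Theta_{T'}$ are the preimages of $P_T$ and $\Theta_T$. The Gysin map $h^!$ commutes with $p^!$ and with the product by $\Phi$. So $h^!\zeta_T$ is a permitted choice of $\zeta_{T'}$, and therefore $h^*\Psi_T=\Psi_{T'}$. A class on $V^\circ\times\BA^1\times Y$ has the same restriction over 0 and over 1. Hence:
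\begin{equation}\label{eqn:agree}
\Psi_B\big|_{V^\circ\times Y}=g^*\Psi_{\Hilb^d}.
\end{equation}

\emph{Step 3: the stable end.} All the sheaves parametrized by $P_B$ are stable, so they define a map $f:P_B\to Y$. Since $\Phi$ is a graph over the stable locus, we may take $\zeta_B=(\mathrm{Id},f)_*p^![B]$. So for all $b\in A_*(B)$:
\begin{equation}\label{eqn:stable end}
\Psi_B(b)=f_*(\eta\cap p^!b)=e_{x_1}\cdots e_{x_N}(\beta_*b).
\end{equation}

\emph{Step 4: the split end.} Let $\Gamma\in A_*(V\times\Hilb^d)$ be the closure of the graph of $g$, and map $B$ to $V$ by the zero section. By \eqref{eqn:agree}, the pull-back of $\Psi_B$ to $V\times Y$ agrees over $V^\circ$ with the composite correspondence $\Psi_{\Hilb^d}\circ\Gamma$. The complement of $V^\circ$ has codimension $>\dim B$, so Lemmas \ref{lem:support} and \ref{lem:graph} give:
\begin{equation}\label{eqn:split end}
\Psi_B(b)=\Psi_{\Hilb^d}(\Gamma(b)),\qquad\tau(\Gamma(b);\CG_m)=\tau(b;\CF).
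\end{equation}

Now suppose that $\tau(a)=0$, and write $a=\beta_*b$. Then $\tau(\Gamma(b);\CG_m)=0$. One obtains $\ch(\CI)$ from $\ch(\CG_m)$ by adding and multiplying by classes from $S$, so $\tau(\Gamma(b);\CI)=0$ as well. Proposition \ref{prop:hilb} gives $\Gamma(b)=0$. By \eqref{eqn:stable end} and \eqref{eqn:split end}, we have $e_{x_1}\cdots e_{x_N}(a)=0$. The points $x_i$ do not depend on $a$, so Proposition \ref{prop:commute} completes the proof.
\end{proof}

\section{The universal limit}\label{sec:universal}

\subsection{}
We will identify the limit with a space that depends only on $S$ and $o$.

\begin{definition}
Let $\BF_k\subset\BT$ be the span of the elements $\tau(a;\CF)$, where $\CF$ is a family of any type on any projective scheme $T$, and $a\in A_k(T)$. Put $\BF=\sum_k\BF_k$.
\end{definition}

The sum is direct, because for $v\in\BF_k$ the cycle $v_{i_1\dots i_j}$ has dimension $k+2j-\sum i_s$. By \eqref{eqn:intertwine}, the space $\BF$ is preserved by $E$. Since $E$ is locally unipotent, it is also preserved by $E^{-1}$. So we have a well-defined map:
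\begin{equation}\label{eqn:limit map}
\varinjlim_eA_*(\CM_n)\to\BF,\qquad a\in A_*(\CM_n)\ \mapsto\ E^{-n}\tau(a).
\end{equation}
It is injective by Proposition \ref{prop:injective}. We denote its image by $J$, and our goal is to show that $J=\BF$. The first step is to dispense with stability.

\begin{proposition}\label{prop:move}
If $\CF$ is any family of type $(r,L,n)$ on a projective scheme $T$, then $E^{-n}\tau(a;\CF)\in J$ for all $a\in A_k(T)$.
\end{proposition}

\begin{proof}
We may assume that $T$ is smooth and $\CF$ is strict. For $r=1$ all torsion-free sheaves are stable and there is nothing to prove, so let $r\geq2$. Choose $c$ bounding the absolute values of the Harder--Narasimhan slopes in $\CF$. By Propositions \ref{prop:bad} and \ref{prop:unstable}, we may choose $x_1,\dots,x_N$ so that \eqref{eqn:bad} holds and the complement of $\fU^s_{n+N}$ has codimension $>k$.

Define $\eta$ as in the proof of Proposition \ref{prop:injective}. As in Step 1 of that proof, we represent the factors $\ell_i$ by general divisors. This shows that $\eta\cap p^!a$ is the push-forward of a class $a'$ on a closed subscheme $Z\subset P_T$ disjoint from $\Theta_T$. So $Z$ is projective and maps to $\fU_{n+N}$, and the components of $a'$ have dimension $\leq k$. By Lemma \ref{lem:graph} and \eqref{eqn:intertwine}, the class $\Phi(a')\in A_*(\CM_{n+N})$ satisfies:
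$$\tau(\Phi(a'))=\tau(a';\CF')=E_{x_1}\cdots E_{x_N}\tau(a;\CF).$$
Therefore $\prod_i(E^{-1}E_{x_i})\cdot E^{-n}\tau(a;\CF)\in J$. The operators $E^{-1}E_x$ preserve $J$, because $\tau\circ e_x=E_x\circ\tau$. They are locally unipotent, so their inverses preserve $J$ too.
\end{proof}

\subsection{}
It remains to remove the dependence on $r$, $L$ and $n$. Consider the elements:
\begin{equation}\label{eqn:generators}
v=\tau\big(a;\exp(D)\gamma(\CI)+z\big)
\end{equation}
where $a\in A_*(\Hilb^d)$ for some $d$, $D$ is a divisor on $S$, and $z\in A_0(S)$ has degree zero. The reduced characters of $\CG_m$ and of $\CI\otimes L$ have the form that appears in \eqref{eqn:generators}. So Proposition \ref{prop:split} and Lemma \ref{lem:graph} show that $\BF$ is contained in the span of the elements \eqref{eqn:generators}.

\begin{lemma}\label{lem:polynomial}
Let $z(m)$ be a polynomial in $m$ whose coefficients are zero-cycles of degree zero. Then $\tau\big(a;\exp(D-mH)\gamma(\CI)+z(m)\big)$ is a polynomial in $m$ with coefficients in $\BT$.
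\end{lemma}

\begin{proof}
Each component is a polynomial in $m$, and we must bound the degrees uniformly. The operator $\exp(\sm_2(z(m)))$ is a polynomial in $m$ by \eqref{eqn:smash}. So by \eqref{eqn:rules} we may assume that $z(m)=0$.

The class $H\cdot\gamma(\CI)=-H\cdot\ch(\CO_\CZ)$ is supported on $\CZ\cap(\Hilb^d\times C)$, for any curve $C$ linearly equivalent to a positive multiple of $H$. Choose $2d+1$ such curves, no three of which have a common point. No subscheme of length $d$ meets all of them. So when we expand the exponentials, every term in which $H$ occurs on more than $2d$ copies of $S$ vanishes. Since $H^3=0$, the degree in $m$ is at most $4d$.
\end{proof}

\begin{proposition}\label{prop:surjective}
The map \eqref{eqn:limit map} is an isomorphism.
\end{proposition}

\begin{proof}
We must show that each element $v$ of \eqref{eqn:generators} lies in $J$. A polynomial that takes values in $J$ at all large integers has all its coefficients in $J$. So it is enough to prove that $E^{-n}v\in J$ for all $n\gg0$.

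For a finite subscheme $W\subset S$, consider the family on $\Hilb^d$:
$$\CF_W=\CI(D)\oplus I_W(L-D)$$
of rank 2 and determinant $L$. Its reduced character is $\exp(D)\gamma(\CI)+z_0-([W]-|W|o)$, where $z_0$ has degree zero and is independent of $W$. Every degree zero class in $A_0(S)$ has the form $[W]-|W|o$. Indeed, it is supported on a smooth connected curve through $o$, and we may use the divisibility of the Jacobian and Jacobi inversion on that curve. So we may choose $W$ with $\tau(a;\CF_W)=v$. Adding a multiple of $o$ to the cycle $[W]$ preserves this equality. Thus $c_2(\CF_W)$ can be taken to be any large integer $n$.

If $r\geq2$, then Proposition \ref{prop:move} for $\CF_W\oplus\CO^{\oplus(r-2)}$ gives $E^{-n}v\in J$.

If $r=1$, consider the $K$--theory classes on $\Hilb^d\times S$:
$$\kappa_m=\big([\CF_W]-[\CO(-mH)]\big)\otimes\CO(-mH)$$
which have rank 1 and determinant $L$. The fiberwise second Chern number $d_m$ of $\kappa_m$ is a polynomial in $m$, with $d_0=n$. Moreover $\gamma(\kappa_m)=\exp(D-mH)\gamma(\CI)+z(m)$, with $z(m)$ as in Lemma \ref{lem:polynomial} and $z(0)=z$. Hence:
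$$w(m)=E^{-d_m}\tau(a;\gamma(\kappa_m))$$
is a polynomial in $m$, and $w(0)=E^{-n}v$. For $m\gg0$, apply Proposition \ref{prop:split} to $\CF_W$. It gives $g:V^\circ\to\Hilb^{d_m}$ such that $\gamma(\kappa_m)=g^*\gamma(\CI\otimes L)$ over $V^\circ$. If $\Gamma$ is the closure of the graph of $g$, Lemma \ref{lem:graph} gives $w(m)=E^{-d_m}\tau(\Gamma(a))\in J$. Therefore $w(0)\in J$.
\end{proof}

\subsection{}
We can now prove the statements in the Introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (b) follows from Proposition \ref{prop:injective}, the identity $\tau(e^Na)=E^N\tau(a)$, and the invertibility of $E$.

For $u=1$, the isomorphism \eqref{eqn:limit map} preserves dimension, so $\varinjlim A_k(\CM_n)\cong\BF_k$. This holds for all $(r,L)$, including $(1,\CO_S)$, which gives the first isomorphism in \eqref{eqn:main}. For $u$ as in \eqref{eqn:u}, we get $\varinjlim K_{\CM_n}\cong\bigoplus_k\BF_k$.

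Finally, the theorem of \cite{dCM} states that:
$$A_k(\Hilb^n)\cong\bigoplus_{m_0+2m_1+3m_2+\dots=n}A_{k-\sum im_i}\Big(\prod_{i\geq0}S^{(m_i)}\Big).$$
The summand indexed by $(m_i)$ is embedded by the product of Nakajima creation operators $\prod_i\mathfrak q_{i+1}^{m_i}$, and these operators commute (see \cite[\S2]{MN}). In rank 1, our operator $e$ is $\mathfrak q_1(o)$. Up to non-zero scalars, it therefore acts on each summand by adding $o$ to $S^{(m_0)}$. Passing to the limit gives the second isomorphism in \eqref{eqn:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zero}]
The fiber of $p$ over a point $\CF$ is a projective space. By \eqref{eqn:segre}, the zero-cycle $\ell^{r-1}\cap p^![\CF]$ on it has degree 1, so it is the class of any point. By induction, $e^N[\CF]=[\CF']$ and $e^N[\CG]=[\CG']$. The only possibly non-zero components of $\tau([\CF])$ are the cycles $\gamma_2(\CF)^{\times j}$. So $\tau([\CF])=\tau([\CG])$ if and only if $c_2(\CF)=c_2(\CG)$ in $A_0(S)$, and we conclude by Theorem \ref{thm:main}(b).
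\end{proof}

\section{Appendix}

\subsection{}\label{sub:product}
Let $\fU$ be a smooth quotient of a quasi-projective scheme by a general linear group, for example a smooth quasi-projective variety. Its Chow groups are those of \cite{EG}, and we work on each connected component separately. Let $Y$ be a projective scheme and $\delta\in A_{\dim\fU+q}(\fU\times Y)$. By Poincar\'e duality (\cite[Proposition 17.4.2]{F}, \cite{EG}), $\delta$ defines a bivariant class for the projection $\fU\times Y\to\fU$. So for every scheme $Z$ with a map to $\fU$ we have a product:
$$A_k(Z)\to A_{k+q}(Z\times Y),\qquad a\mapsto\delta\cdot a.$$
It commutes with proper push-forwards, flat pull-backs, Gysin maps and Chern classes, both in $Z$ and in $Y$. Suppose that $Z$ maps to an open substack over which $\delta$ is the graph of a morphism $f$. Then $\delta\cdot a=(\mathrm{Id},f)_*a$. When $Z$ is projective, we write $\delta(a)=\mathrm{pr}_{Y*}(\delta\cdot a)$.

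In both Lemmas below, $\fU^\circ\subset\fU$ is an open substack whose complement has codimension $>k$, and $a\in A_k(Z)$. The image of $Z$ is allowed to lie in the complement.

\begin{lemma}\label{lem:support}
If $\delta$ vanishes on $\fU^\circ\times Y$, then $\delta\cdot a=0$.
\end{lemma}

\begin{proof}
Equivariant resolution of singularities gives a projective morphism $w:\mathfrak W\to\fU$ with image $\fU\setminus\fU^\circ$, where $\mathfrak W$ is smooth of dimension $<\dim\fU-k$. Since we use rational coefficients, $\delta=(w\times\mathrm{Id})_*\delta'$ for some $\delta'\in A_*(\mathfrak W\times Y)$. The projection formula gives $\delta\cdot a=(w\times\mathrm{Id})_*(\delta'\cdot w^!a)$. But $w^!a$ is a cycle of negative dimension on the scheme $Z\times_\fU\mathfrak W$, so it vanishes.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $\Gamma\in A_*(\fU\times Y)$ be the closure of the graph of a morphism $f:\fU^\circ\to Y$. Let $\gamma$ and $\gamma'$ be polynomials in Chern classes on $\fU\times S$ and $Y\times S$, with components in degrees $\geq2$, such that $\gamma=f^*\gamma'$ on $\fU^\circ\times S$. If $Z$ is projective, then:
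$$\tau(\Gamma(a);\gamma')=\tau(a;\gamma|_{Z\times S}).$$
\end{lemma}

\begin{proof}
Fix $i_1,\dots,i_j$. Let $\mu=\gamma_{i_1}^{(1)}\cdots\gamma_{i_j}^{(j)}$ on $\fU\times S^j$, and define $\mu'$ on $Y\times S^j$ in the same way from $\gamma'$. The class:
$$\delta=\mathrm{pr}_{\fU\times S^j*}\big(\mu'\cap(\Gamma\times S^j)\big)-\mu\cap[\fU\times S^j]$$
vanishes on $\fU^\circ\times S^j$. So $\delta(a)=0$ by Lemma \ref{lem:support}. But $\delta(a)$ is the difference between the $(i_1,\dots,i_j)$ components of the two sides.
\end{proof}

\end{document}
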